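\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{The Nonlinear Schwarzschild Criterion for Compressible\\ Viscous Flows without Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous ideal gas without heat conductivity, at rest under gravity in a bounded three-dimensional domain with no-slip walls. F.~Jiang proved that such an equilibrium is nonlinearly unstable if its entropy decreases with height somewhere, and left the opposite case open. We prove the converse, including all marginal profiles. If the entropy is nondecreasing, then small perturbations generate global strong solutions that stay close to the equilibrium and approach hydrostatic balance. The perturbation of the density has to be bounded, but small only in $L^2$. Thus Schwarzschild's condition is necessary and sufficient for nonlinear stability. We also show that stability cannot hold in $H^3$: every stable equilibrium has arbitrarily small $H^3$ perturbations for which the density gradient tends to infinity in $L^r$ for all $r>1$.
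\end{abstract}

\section{Introduction}

A parcel of gas that is lifted adiabatically expands until its pressure matches that of its surroundings. It falls back if it is then denser than the ambient gas, and keeps rising if it is lighter. This reasoning led Schwarzschild \cite{Sch} to the rule that a resting atmosphere is stable exactly when its entropy does not decrease with height.

For a viscous gas without heat conductivity, Guidoboni and Padula \cite{GP} proved linear stability under Schwarzschild's stability condition. Jiang \cite{J} proved nonlinear instability when the opposite inequality holds at some height. He left open whether the stability condition implies nonlinear stability \cite[Remark 1.1]{J}. For a later instability result in the $L^1$-norm for a Rayleigh--B\'enard problem without thermal diffusion, see \cite{ZLS}.

Without gravity, global solutions near constant states were obtained by Duan and Ma \cite{DM} in the whole space and by Wu \cite{Wu} in bounded domains. There the velocity gradient decays fast enough to keep the derivatives of the entropy bounded. With gravity, the nonlinear results closest to ours concern incompressible models \cite{JJ,DGL,Park,JW}. In particular, Dalibard, Guillod and Leblond \cite{DGL} proved stability of an affine profile for the two-dimensional Stokes-transport system in a no-slip channel, for perturbations in $H^6\cap H^2_0$. They also showed that boundary layers form and slow down the relaxation. We know of no earlier global existence theorem near the stratified equilibria of \cite{J}.

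In this paper we answer Jiang's question. The answer is positive when the perturbations of the velocity, pressure and density are measured in $H^2$, $W^{1,6}$ and $L^6$, respectively. It is negative when the density is measured in $H^1$.

\subsection{Rayleigh--B\'enard problem}

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain with smooth boundary. The density $\rho$, the specific internal energy $e$ and the pressure $p$ are related by $p=a\rho e$ with $a>0$. We put $\gamma=1+a$ and denote the velocity by $u$. In the unknowns $(\rho,u,p)$, the problem of \cite{J} is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho u_t+\rho u\cdot\nabla u+\nabla p=\cL u-g\rho e_3,\\
&p_t+u\cdot\nabla p+\gamma p\dv u=aQ(u),\\
&u|_{\partial\Omega}=0,\qquad (\rho,u,p)|_{t=0}=(\rho_0,u_0,p_0).
\end{aligned}\right.
\end{equation}
Here $g>0$, $e_3=(0,0,1)^{\mathrm T}$, and
\[
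\cL u=\mu\Delta u+\mu_0\nabla\dv u,\qquad
Q(u)=\frac{\mu}{2}|\nabla u+\nabla u^{\mathrm T}|^2+\varsigma(\dv u)^2,
\]
where $\mu>0$, $2\mu+3\varsigma\ge0$ and $\mu_0=\mu+\varsigma>0$. Thus $Q(u)\ge0$, and
\[
\int_\Omega Q(u)\dd x=\int_\Omega\big(\mu|\nabla u|^2+\mu_0(\dv u)^2\big)\dd x
\quad\text{for }u\in H^1_0(\Omega).
\]

Let $I=\{x_3: x\in\bar\Omega\}$. An \emph{equilibrium} is a triple $(\bar\rho(x_3),0,\bar p(x_3))$ such that
\begin{equation}\label{equil}
\bar\rho,\bar p\in C^4(I),\qquad \bar\rho>0,\quad\bar p>0,\quad \bar p'=-g\bar\rho\quad\text{on }I.
\end{equation}
We use the \emph{potential density} $\sigma=\rho p^{-1/\gamma}$, which is a decreasing function of the entropy. By \eqref{NS},
\begin{equation}\label{sigma}
\sigma_t+u\cdot\nabla\sigma=-\frac{a\sigma}{\gamma p}Q(u)\le0 .
\end{equation}
Its equilibrium value $\bar\sigma$ satisfies $\bar\sigma'=\bar p^{-1/\gamma}\big(\bar\rho'+g\bar\rho^2/(\gamma\bar p)\big)$. Schwarzschild's stability condition is
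\begin{equation}\label{S}
\bar\sigma'\le0\ \text{ on }I,\qquad\text{that is,}\qquad
-\bar\rho'\ge\frac{g\bar\rho^2}{(1+a)\bar p}\ \text{ on }I.
\end{equation}
We call the condition \emph{strict} if $\bar\sigma'<0$ on $I$.

\subsection{Main results}

All function spaces are taken over $\Omega$. We write $\|\cdot\|_r$ for the $L^r$-norm and $\int$ for $\int_\Omega\dd x$. We set
\[
\varrho=\rho-\bar\rho,\qquad \pi=p-\bar p,\qquad
\cE(t)=\|\varrho(t)\|_6+\|u(t)\|_{H^2}+\|\pi(t)\|_{W^{1,6}}.
\]
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{NS} with $\rho,p>0$ on $[0,T]\times\bar\Omega$ and
\[
\rho,p\in C([0,T];W^{1,6}),\quad
u\in C([0,T];H^2\cap H^1_0)\cap L^2(0,T;W^{2,6}),\quad
u_t\in L^2(0,T;H^1_0).
\]
As in \cite{J}, a \emph{classical solution} is one with $\rho,p>0$ and $(\rho,u,p)\in C([0,T];H^3)$. It is then a strong solution, and its data are \emph{compatible}: both $u_0$ and $\cL u_0-\nabla p_0-g\rho_0e_3$ vanish on $\partial\Omega$. Closeness to the equilibrium in $H^3$ means the same for $(\rho,u,p)$ as for $(\rho,u,e)$.

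\begin{thm}[Global stability]\label{T1}
Assume \eqref{equil} and \eqref{S}, and let $M\ge1$. There are $\delta_0\in(0,1)$ and $C>0$ with the following property. Let $\rho_0,p_0\in W^{1,6}$ and $u_0\in H^2\cap H^1_0$ satisfy
\begin{equation}\label{data}
M^{-1}\le\rho_0\le M,\qquad
\delta:=\|\rho_0-\bar\rho\|_2+\|u_0\|_{H^2}+\|p_0-\bar p\|_{W^{1,6}}\le\delta_0 .
\end{equation}
Put $\delta_*=\delta$ if \eqref{S} is strict, and $\delta_*=\delta^{1/2}$ otherwise. Then \eqref{NS} has a unique global strong solution. It satisfies $0<\rho\le C$ and
\begin{gather}
\sup_{t\ge0}\big(\|(\varrho,\pi)\|_2^2+\|u\|_{H^1}^2\big)
+\int_0^\infty\|(\nabla u,\nabla u_t)\|_2^2\dd t\le C\delta_*^2,\label{low}\\
\sup_{t\ge0}\cE(t)\le C\delta_*^{1/3},\label{high}\\
\lim_{t\to\infty}\big(\|u\|_{H^1}+\|\nabla p+g\rho e_3\|_{H^{-1}}\big)=0.\label{relax}
\end{gather}
Every sequence $t_n\to\infty$ has a subsequence along which $p\to p_\infty$ uniformly and $\rho\to\rho_\infty$ weakly-$*$ in $L^\infty$, where $\nabla p_\infty=-g\rho_\infty e_3$.
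\end{thm}

Jiang's theorem \cite[Theorem 1.1]{J} implies the following. If \eqref{S} fails, then there is $\varepsilon>0$ such that classical solutions starting arbitrarily close to the equilibrium in $H^3$ reach $\|u(t)\|_2\ge\varepsilon$. Together with Theorem \ref{T1}, this gives the full criterion.

\begin{thm}[Schwarzschild's criterion]\label{T2}
For an equilibrium \eqref{equil}, the following are equivalent.
\begin{enumerate}
\item[(1)] Condition \eqref{S} holds.
\item[(2)] For all $M\ge1$ and $\varepsilon>0$ there is $\delta_0>0$ such that all data satisfying \eqref{data} generate a global strong solution with $\sup_t\cE(t)<\varepsilon$.
\item[(3)] For every $\varepsilon>0$, all classical solutions starting sufficiently close to the equilibrium in $H^3$ satisfy $\|u(t)\|_2<\varepsilon$ as long as they exist.
\end{enumerate}
\end{thm}

The functional $\cE$ contains no derivative of the density. Our last result shows that this is unavoidable.

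\begin{thm}[Growth of the density gradient]\label{T3}
Assume \eqref{equil} and \eqref{S}. There are $\varrho_1\in H^3$, $u_1\in H^3\cap H^1_0$ and $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$, the data $(\bar\rho+\alpha\varrho_1,\alpha u_1,\bar p)$ are compatible and satisfy the hypotheses of Theorem \ref{T1}, and their solution satisfies
\begin{equation}\label{growth}
\lim_{t\to\infty}\|\partial_1\rho(t)\|_r=\infty,\qquad
\int_{t_*}^\infty\|\partial_1\rho(t)\|_r^{-3r/(r-1)}\dd t<\infty
\end{equation}
for some $t_*>0$ and every $r\in(1,6]$. In particular,
$\limsup_{t\to\infty}t^{-1/6}\|\varrho(t)\|_{H^1}=\infty$.
Each of these data has a neighborhood in $W^{1,6}\times(H^2\cap H^1_0)\times W^{1,6}$ on which \eqref{growth} holds.
\end{thm}

\begin{rem}
The hypothesis of Jiang's theorem is therefore exactly the one needed for the velocity to escape in $L^2$. If the escape of $(\varrho,u)$ is measured in $H^1$, then by his theorem and Theorem \ref{T3} no hypothesis is needed: every equilibrium is unstable under $H^3$-small perturbations.
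\end{rem}

\begin{rem}
The constants in Theorem \ref{T1} do not depend on $\nabla\rho_0$, and $\rho_0$ and $e_0$ may have large oscillations. For classical solutions the $H^3$-norm cannot blow up in finite time; see the Appendix. The horizontally periodic layer is discussed in Remark \ref{layer}.
\end{rem}

\begin{rem}
Since $\rho(e-\bar e)=\pi/a-\bar e\varrho$, estimate \eqref{high} controls $\rho(e-\bar e)$ in $L^6$. We do not prove a time-independent lower bound for $\rho$, or equivalently an upper bound for the temperature. Nor do we prove that $(\rho_\infty,p_\infty)$ is independent of the subsequence.
\end{rem}

We now describe the proofs. By Theorem \ref{T3}, no estimate involving $\nabla\rho$ can be uniform in time, so we must work with a density that is merely bounded. First, we use the available energy of a stratified gas as a Lyapunov functional. This quantity goes back to Lorenz \cite{Lor}, and its local form is due to Andrews \cite{And}; see also \cite{Tai}. It controls $\varrho$ in $L^2$, even for marginal profiles. By \eqref{sigma}, the density is bounded whenever the pressure is, so the buoyancy force is small in $L^6$. Second, we estimate $u_t$ using only the upper bound of $\rho$. Third, we treat the pressure as an unknown, as in \cite{DM,Wu}, and show that its gradient is damped. Buoyancy and inertia enter here only as small forces in $L^6$. To remove the transport term we use Lagrangian coordinates, restarted after a fixed time. For the combination of linear decay and Lagrangian coordinates in barotropic flow, see for example \cite{DT}.

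For Theorem \ref{T3} we play the integrability of the dissipation against an obstruction to stratification, a strategy used for the Boussinesq equations by Kiselev, Park and Yao \cite{KPY}. Our obstruction is that the gas on the wall can neither move nor lose entropy.

Section \ref{s2} treats a linear equation for the pressure, and Section \ref{s3} contains the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}.

\section{Linear decay of the pressure}\label{s2}

We use two classical facts.
\begin{enumerate}
\item[(E1)] A second-order system in divergence form, without lower-order terms and with $C^1(\bar\Omega)$ coefficients satisfying the Legendre condition, defines an isomorphism $W^{2,q}\cap H^1_0\to L^q$ for $2\le q<\infty$. Moreover, $\cL:H^{k+2}\cap H^1_0\to H^k$ is an isomorphism for $k\ge0$. These follow from the Lax--Milgram lemma and elliptic regularity \cite{ADN}.
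\item[(E2)] If $h\in W^{1,6}$ and $\int h=0$, then the Stokes problem $\mu\Delta w=\nabla\psi$, $\dv w=h$, $w|_{\partial\Omega}=0$ has a solution $(w,\psi)\in W^{2,6}\times W^{1,6}$ \cite{Cat}.
\end{enumerate}
Let $\cL^{-1}$ denote the inverse of $\cL$ under the Dirichlet condition, and define
\[
A\phi=\gamma\bar p\,\dv\cL^{-1}\nabla\phi .
\]
This operator is bounded on $W^{1,6}$ and vanishes on constants.

\begin{pro}\label{lin}
There are $K\ge1$ and $\omega>0$ such that
\[
\|\nabla e^{-tA}\phi\|_6\le Ke^{-\omega t}\|\nabla\phi\|_6
\qquad\text{for all }\phi\in W^{1,6},\ t\ge0 .
\]
\end{pro}

\begin{proof}
We allow complex-valued functions. The operator $A$ induces a bounded operator on the Banach space $Y=W^{1,6}/\mathbb{C}$, normed by $\|\nabla\phi\|_6$. It suffices to prove that $\lambda+A$ is bijective on $Y$ whenever $\operatorname{Re}\lambda\ge0$. The spectrum of $A$ on $Y$ is then a compact subset of the open right half-plane, and the Cauchy integral for $e^{-tA}$ gives the estimate.

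Let $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$ and $h\in W^{1,6}$. The equation $(\lambda+A)\phi=h$ holds if and only if $\phi=(h-\gamma\bar p\dv w)/\lambda$, where $w\in W^{2,6}\cap H^1_0$ solves
\[
\mu\Delta w+\nabla\big[(\mu_0+\gamma\bar p/\lambda)\dv w\big]=\nabla h/\lambda .
\]
For $\xi\in\mathbb{C}^{3\times3}$ we have
\[
\operatorname{Re}\big[\mu|\xi|^2+(\mu_0+\gamma\bar p/\lambda)|\operatorname{tr}\xi|^2\big]\ge\mu|\xi|^2 .
\]
Hence the real system for $(\operatorname{Re}w,\operatorname{Im}w)$ satisfies the Legendre condition, and it is uniquely solvable by (E1). Thus $\lambda+A$ is bijective on $W^{1,6}$. It maps the constants onto themselves, so it is also bijective on $Y$.

Now let $\lambda=0$. Given $h$, choose a constant $c$ with $\int(h+c)/\bar p=0$. Apply (E2) with divergence $(h+c)/(\gamma\bar p)$, and put $\phi=\psi+\mu_0\dv w$. Then $\cL w=\nabla\phi$ and $A\phi=h+c$, so $A$ is onto $Y$. Finally, suppose that $A\phi$ equals a constant $c$, and put $w=\cL^{-1}\nabla\phi$. From $\int\dv w=0$ we get $c=0$ and $\dv w=0$. Testing $\cL w=\nabla\phi$ with the complex conjugate of $w$ gives $w=0$. Hence $\nabla\phi=0$.
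\end{proof}

\section{Nonlinear energy estimates}\label{s3}

From now on we assume \eqref{equil} and \eqref{S}. Let $(\rho,u,p)$ be a strong solution on $[0,T]$. Since $u\in L^2(0,T;C^1(\bar\Omega))$ vanishes on $\partial\Omega$, its flow consists of $C^1$ diffeomorphisms of $\bar\Omega$ that fix every boundary point. The flow transports the measure $\rho\dd x$, and by \eqref{sigma} the function $\sigma$ is nonincreasing along trajectories. As $\sigma$ is continuous, this includes the trajectories on the boundary. Therefore
\begin{equation}\label{max}
\sigma(t,x)\le\max_{\bar\Omega}\sigma_0\quad(x\in\bar\Omega),\qquad
\sigma(t,x)\le\sigma_0(x)\quad(x\in\partial\Omega).
\end{equation}

\subsection{The available energy}

Put $Z=p^{1/\gamma}$ and $\bar Z=\bar p^{1/\gamma}$. Then $\rho=Z\sigma$ and
\begin{equation}\label{Z}
Z_t+\dv(Zu)=\frac a\gamma\,p^{-a/\gamma}Q(u).
\end{equation}
The function $\Pi=(\gamma/a)\bar Z^a$ satisfies $\Pi'=-g\bar\sigma$ on $I$. Let $J$ be the closed $d$-neighborhood of $I$. Extend $\bar\sigma$ to a $C^1$ function on $J$ that is affine on each side of $I$, and extend $\Pi$ by $\Pi'=-g\bar\sigma$. Fix $d>0$ so small that $\Pi_*:=\min_J\Pi>0$. Note that $\bar\sigma'\le0$ on $J$, with strict inequality if \eqref{S} is strict. For $z\in I$ and $\xi\in\mathbb{R}$, define
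\begin{equation}\label{V}
V(z,\xi)=\max_{y\in J}\ g\int_z^y(\bar\sigma(\zeta)-\xi)\dd\zeta
=\Pi(z)+gz\xi-\min_{y\in J}\big(\Pi(y)+gy\xi\big).
\end{equation}

\begin{lem}\label{LV}
The function $V$ is continuous and nonnegative. It is convex and $g|J|$-Lipschitz in $\xi$, and $V(z,\bar\sigma(z))=0$. For every $R>0$ there is $c_R>0$ such that
\begin{equation}\label{coer}
V(z,\xi)\ge c_R|\xi-\bar\sigma(z)|^2\qquad\text{if }|\xi-\bar\sigma(z)|\le R .
\end{equation}
If \eqref{S} is strict, then also $V(z,\xi)\le C|\xi-\bar\sigma(z)|^2$.
\end{lem}

\begin{proof}
The function $V(z,\cdot)$ is a maximum of affine functions whose slopes are bounded by $g|J|$. The choice $y=z$ shows that $V\ge0$. If $\xi=\bar\sigma(z)$, then all the integrals in \eqref{V} are nonpositive, because $\bar\sigma$ is nonincreasing.

Let $m=\bar\sigma(z)-\xi$ and $L=\max_J|\bar\sigma'|$. Choose $\vartheta>0$ with $\vartheta R\le d$ and $\vartheta L\le1$. If $|m|\le R$, then $y=z+\vartheta m$ lies in $J$, and
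\[
V(z,\xi)\ge g\big(\vartheta m^2-L\vartheta^2m^2/2\big)\ge g\vartheta m^2/2 .
\]
If $\bar\sigma'\le-c_0<0$, then $V\le g\max_{h\in\mathbb{R}}(mh-c_0h^2/2)=gm^2/(2c_0)$.
\end{proof}

We define the available energy by
\[
\cF(t)=\int\Big(\frac12\rho|u|^2+H+ZV(x_3,\sigma)\Big),\qquad
H=\frac{Z^\gamma-\bar Z^\gamma-\gamma\bar Z^{a}(Z-\bar Z)}{a}\ge0 .
\]

\begin{lem}\label{LF}
Every strong solution satisfies
\[
\cF(t)+\frac{a\Pi_*}{\gamma}\int_0^t\!\!\int p^{-a/\gamma}Q(u)\dd\tau\le\cF(0).
\]
\end{lem}

\begin{proof}
By \eqref{NS}, the total energy $E=\int(\frac12\rho|u|^2+p/a+g\rho x_3)$ is constant. Let $\Phi(\Theta)=\min_{y\in J}(\Pi(y)\Theta+gy)$. We have
\[
H=p/a-\Pi Z+\bar p,\qquad ZV(x_3,\sigma)=\Pi Z+g\rho x_3-\rho\Phi(1/\sigma),
\]
and hence $\cF=E+\int\bar p-\int\rho\Phi(1/\sigma)$. For $\Theta_2\ge\Theta_1$ we have $\Phi(\Theta_2)-\Phi(\Theta_1)\ge\Pi_*(\Theta_2-\Theta_1)$. Since $1/\sigma$ is nondecreasing along the flow, and the flow transports $\rho\dd x$, it follows that
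\[
\cF(0)-\cF(t)=\Big[\int\rho\Phi(1/\sigma)\Big]_0^t
\ge\Pi_*\Big[\int\rho/\sigma\Big]_0^t=\Pi_*\Big[\int Z\Big]_0^t .
\]
It remains to integrate \eqref{Z}.
\end{proof}

For the rest of this section, the data satisfy $M^{-1}\le\rho_0\le M$, and $\delta,\delta_*$ are as in Theorem \ref{T1}. We assume that
\begin{equation}\label{boot}
\delta_*\le\eta\le\eta_0,\qquad \cE(t)\le\eta\quad\text{on }[0,T].
\end{equation}
The number $\eta_0\in(0,1]$ will be decreased finitely many times. It and the constants implicit in $\lesssim$ depend only on $M$, $\Omega$, the equilibrium and the physical parameters. In particular, they do not depend on $T$, $\eta$ or $\delta$.

Since $W^{1,6}\hookrightarrow L^\infty$, for small $\eta_0$ we deduce from \eqref{boot} and \eqref{max} that
\begin{equation}\label{bounds}
\tfrac12\min\bar p\le p\le2\max\bar p,\qquad 0<\sigma\lesssim1,\qquad 0<\rho\lesssim1 .
\end{equation}
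Thus $H$, $|Z-\bar Z|^2$ and $\pi^2$ are comparable. Also $\varrho=Z(\sigma-\bar\sigma)+\bar\sigma(Z-\bar Z)$. Lemma \ref{LV} now gives $\|(\varrho,\pi)\|_2^2\lesssim\cF$. It also gives $\cF(0)\lesssim\delta$ in general and $\cF(0)\lesssim\delta^2$ in the strict case. By Lemma \ref{LF} and interpolation between $L^2$ and $L^\infty$,
\begin{equation}\label{L2}
\sup_{[0,T]}\|(\varrho,\pi)\|_2^2+\int_0^T\|\nabla u\|_2^2\dd t\lesssim\delta_*^2,
\qquad \sup_{[0,T]}\|\varrho\|_6\lesssim\delta_*^{1/3}.
\end{equation}

\subsection{Estimates of the velocity}

We write the momentum equation as
\begin{equation}\label{lame}
\cL u=\nabla\pi+f,\qquad f=\rho u_t+\rho u\cdot\nabla u+g\varrho e_3 .
\end{equation}
Since $\|u\cdot\nabla u\|_6\lesssim\|u\|_{H^2}^2$, we obtain from \eqref{bounds}, \eqref{L2} and (E1) that
\begin{equation}\label{W26}
\|f\|_6\lesssim\|\nabla u_t\|_2+\eta^2+\delta_*^{1/3},\qquad
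\|u\|_{W^{2,6}}\lesssim\|\nabla u_t\|_2+\eta .
\end{equation}
In the second estimate we have used $\|\varrho\|_6\le\eta$ instead of \eqref{L2}. Set
\[
\cD(t)=\big(\|\sqrt\rho\,u_t\|_2^2+\|\nabla u\|_2^2\big)^{1/2}.
\]

\begin{lem}\label{LD}
Under \eqref{boot},
\begin{equation}\label{Dineq}
\ddt\cD^2+\mu\|\nabla u_t\|_2^2\le C\|\nabla u\|_2^2,
\end{equation}
and consequently
\begin{equation}\label{Dbound}
\sup_{[0,T]}\cD^2+\int_0^T\big(\cD^2+\|\nabla u_t\|_2^2\big)\dd t\lesssim\delta_*^2 .
\end{equation}
\end{lem}

\begin{proof}
The equations show that $\rho_t\in C([0,T];L^6)$, $u_t\in C([0,T];L^2)$ and $(\rho u_t)_t\in L^2(0,T;H^{-1})$. Since $1/\rho\in C([0,T];W^{1,6})$ is a multiplier on $H^1_0$, we also have $u_{tt}\in L^2(0,T;H^{-1})$. We may therefore differentiate the momentum equation in time and test it with $u_t$. Using $\int\rho_th=\int\rho u\cdot\nabla h$, we find
\begin{align*}
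\frac12\ddt\int\rho|u_t|^2+\int Q(u_t)
={}&\int p_t\dv u_t-\int\rho\big[(u_t\cdot\nabla u)\cdot u_t+u\cdot\nabla|u_t|^2\big]\\
&-\int\rho u\cdot\nabla\big[(u\cdot\nabla u+ge_3)\cdot u_t\big]=:I_1+I_2+I_3 .
\end{align*}
By the pressure equation and \eqref{W26},
\[
\|p_t\|_2\lesssim\|u\|_3\|\nabla p\|_6+\|\nabla u\|_2\big(1+\|\nabla u\|_\infty\big)
\lesssim\|\nabla u\|_2+\eta\|\nabla u_t\|_2 .
\]
Hence $|I_1|\lesssim\|\nabla u\|_2\|\nabla u_t\|_2+\eta\|\nabla u_t\|_2^2$. Since $\rho\lesssim1$, we also have
\begin{align*}
|I_2|&\lesssim\|\nabla u\|_2\|u_t\|_4^2+\|u\|_\infty\|u_t\|_2\|\nabla u_t\|_2
\lesssim\eta\|\nabla u_t\|_2^2,\\
|I_3|&\lesssim\big(\|u\|_6\|\nabla u\|_3^2+\|u\|_6^2\|\nabla^2u\|_2\big)\|u_t\|_6
+\big(\|u\|_6^2\|\nabla u\|_6+\|u\|_2\big)\|\nabla u_t\|_2\\
&\lesssim\|\nabla u\|_2\|\nabla u_t\|_2 .
\end{align*}
Moreover, $\ddt\|\nabla u\|_2^2\le2\|\nabla u\|_2\|\nabla u_t\|_2$. For small $\eta_0$, Young's inequality gives \eqref{Dineq}. From \eqref{lame} at $t=0$ and $\rho_0\ge M^{-1}$ we get $\cD(0)\lesssim\delta$. Now \eqref{Dbound} follows from \eqref{L2} and $\|\sqrt\rho\,u_t\|_2\lesssim\|\nabla u_t\|_2$.
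\end{proof}

\subsection{Estimate of the pressure gradient}

\begin{lem}\label{LP}
Under \eqref{boot}, $\ \sup_{[0,T]}\|\nabla\pi\|_6\lesssim\eta^2+\delta_*^{1/3}$.
\end{lem}

\begin{proof}
With $K$ and $\omega$ from Proposition \ref{lin}, fix $T_0$ such that $Ke^{-\omega T_0}\le1/4$. Let $0\le t_0\le t_1\le\min\{T,t_0+T_0\}$. By \eqref{W26}, \eqref{Dbound} and $\delta_*\le\eta$,
\begin{equation}\label{window}
\int_{t_0}^{t_1}\|u\|_{W^{2,6}}^2\dd t\lesssim\eta^2,\qquad
\int_{t_0}^{t_1}\|u\|_{W^{2,6}}\dd t\lesssim\eta .
\end{equation}
Let $X(t,y)$ be the flow of $u$ with $X(t_0,y)=y$. We apply Gronwall's inequality to
\[
\partial_t\nabla X=(\nabla u\circ X)\nabla X,\qquad
\partial_t\nabla^2X=(\nabla u\circ X)\nabla^2X+(\nabla^2u\circ X)(\nabla X,\nabla X),
\]
in $L^\infty$ and $L^6$, respectively. As $W^{1,6}$ is an algebra, we obtain, for small $\eta_0$,
\begin{equation}\label{flow}
\|X-\mathrm{id}\|_{W^{2,6}}+\|(\nabla X)^{-1}-\mathrm{Id}\|_{W^{1,6}}\lesssim\eta
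\quad\text{on }[t_0,t_1].
\end{equation}
In particular, composition with $X$ is uniformly bounded on $L^6$, $W^{1,6}$ and $W^{2,6}$.

Put $v=u\circ X$ and $\phi=\pi\circ X$. Then $v|_{\partial\Omega}=0$, and $\|\nabla\pi\|_6\le2\|\nabla\phi\|_6$ for small $\eta_0$. The pressure equation reads
\[
\pi_t+u\cdot\nabla\pi+\gamma p\dv u=g\bar\rho u_3+aQ(u).
\]
Together with \eqref{lame}, this gives
\begin{equation}\label{lagr}
\phi_t+\gamma\bar p\dv v=R_1,\qquad \cL v-\nabla\phi=R_2,
\end{equation}
where
\begin{align*}
R_1&=\big(g\bar\rho u_3+aQ(u)\big)\circ X+\gamma\big[\bar p\dv v-(p\dv u)\circ X\big],\\
R_2&=f\circ X+\big[\cL v-(\cL u)\circ X\big]+\big[(\nabla\pi)\circ X-\nabla\phi\big].
\end{align*}
By \eqref{flow} and $\bar p\in C^2$,
\[
\|p\circ X-\bar p\|_{W^{1,6}}\le\|\phi\|_{W^{1,6}}+\|\bar p\circ X-\bar p\|_{W^{1,6}}\lesssim\eta .
\]
We also have the chain rule $(\nabla h)\circ X=(\nabla X)^{-\mathrm T}\nabla(h\circ X)$. Using \eqref{flow} again, we see that
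\begin{gather*}
\|\bar p\dv v-(p\dv u)\circ X\|_{W^{1,6}}+\|\cL v-(\cL u)\circ X\|_6\lesssim\eta\|u\|_{W^{2,6}},\\
\|(\nabla\pi)\circ X-\nabla\phi\|_6\lesssim\eta^2 .
\end{gather*}
Furthermore, $\|Q(u)\|_{W^{1,6}}\lesssim\|u\|_{W^{2,6}}^2$, and by \eqref{Dbound},
\[
\|\bar\rho u_3\|_{W^{1,6}}\lesssim\|\nabla u\|_6\le\|\nabla u\|_2^{1/3}\|\nabla u\|_\infty^{2/3}
\lesssim\delta_*^{1/3}\big(1+\|u\|_{W^{2,6}}\big).
\]
We combine these bounds with \eqref{W26}, \eqref{Dbound} and \eqref{window} to get
\[
\int_{t_0}^{t_1}\big(\|R_1\|_{W^{1,6}}+\|R_2\|_6\big)\dd t\lesssim\eta^2+\delta_*^{1/3}.
\]

Eliminating $v$ from \eqref{lagr}, we obtain the ordinary differential equation
\[
\phi_t+A\phi=R_1-\gamma\bar p\dv\cL^{-1}R_2\quad\text{in }W^{1,6}.
\]
Duhamel's formula and Proposition \ref{lin} give
\[
\|\nabla\pi(t_1)\|_6\le2Ke^{-\omega(t_1-t_0)}\|\nabla\pi(t_0)\|_6+C\big(\eta^2+\delta_*^{1/3}\big).
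\]
For $t_1-t_0=T_0$ the first coefficient is at most $1/2$. By induction,
$\|\nabla\pi(nT_0)\|_6\le\delta+2C(\eta^2+\delta_*^{1/3})$ whenever $nT_0\le T$. One more application of the inequality covers the intermediate times.
\end{proof}

\begin{pro}\label{apriori}
There are $\eta_0\in(0,1]$ and $C_*\ge1$ such that \eqref{boot} implies
$\cE(t)\le C_*(\eta^2+\delta_*^{1/3})$ on $[0,T]$.
\end{pro}

\begin{proof}
We have $\|\pi\|_{W^{1,6}}\lesssim\|\nabla\pi\|_6+\|\pi\|_2$. By \eqref{lame} and (E1),
\[
\|u\|_{H^2}\lesssim\|\nabla\pi\|_2+\cD+\eta^2+\|\varrho\|_2 .
\]
Now apply \eqref{L2}, \eqref{Dbound} and Lemma \ref{LP}.
\end{proof}

\section{Nonlinear stability}\label{s4}

We use the local existence theorem of Cho and Kim \cite{CK}, in the case of zero heat conductivity, a bounded domain and positive density.

\begin{pro}[\cite{CK}]\label{local}
Let $\rho_0,p_0\in W^{1,6}$ be positive on $\bar\Omega$, and let $u_0\in H^2\cap H^1_0$. Then \eqref{NS} has a unique strong solution on some interval $[0,T]$. The time $T>0$ is bounded below in terms of upper bounds for
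\[
\|(\rho_0,p_0)\|_{W^{1,6}},\qquad\|u_0\|_{H^2},\qquad
\|\rho_0^{-1/2}(\cL u_0-\nabla p_0)\|_2 .
\]
\end{pro}

The compatibility condition of \cite{CK} is the finiteness of the last quantity, which is automatic here. The positivity of $\rho$ and $p$ is propagated along trajectories, since $Q\ge0$.

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\delta>0$. For small $\delta_0$ we have $p_0>0$. Let $[0,T^{\max})$ be the maximal interval of existence of the strong solution. Since $\|\varrho(0)\|_6\lesssim\delta^{1/3}$, we can enlarge $C_*$ so that $\cE(0)\le C_*\delta_*^{1/3}$. Set $\eta=4C_*\delta_*^{1/3}$, and take $\delta_0$ so small that $\eta\le\eta_0$ and $C_*\eta\le1/4$.

If $\cE\le\eta$ on $[0,T]$, then Proposition \ref{apriori} gives $\cE\le\eta/2$ there. As $\cE$ is continuous and $\cE(0)\le\eta/4$, assumption \eqref{boot} holds for every $T<T^{\max}$. All estimates of Section \ref{s3} are therefore valid on $[0,T^{\max})$.

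Suppose that $T^{\max}<\infty$. Then $\int_0^{T^{\max}}\|u\|_{W^{2,6}}\dd t<\infty$ by \eqref{window}. The continuity equation gives
\begin{equation}\label{rho}
\begin{gathered}
\rho(t,x)\ge M^{-1}\exp\Big(-\int_0^t\|\dv u\|_\infty\dd\tau\Big),\\
\|\rho(t)\|_{W^{1,6}}\le\|\rho_0\|_{W^{1,6}}\exp\Big(C\int_0^t\|u\|_{W^{2,6}}\dd\tau\Big).
\end{gathered}
\end{equation}
Hence the three quantities in Proposition \ref{local} stay bounded as $t\uparrow T^{\max}$. The solution can then be continued past $T^{\max}$, a contradiction. So the solution is global, and \eqref{low} and \eqref{high} follow from \eqref{L2}, \eqref{Dbound} and the choice of $\eta$.

By \eqref{Dineq}, the function $\cD^2(t)-C\int_0^t\|\nabla u\|_2^2\dd\tau$ is nonincreasing. Thus $\cD^2$ has a limit as $t\to\infty$. In view of \eqref{Dbound},
\begin{equation}\label{Dlim}
\cD\in L^2(0,\infty),\qquad\lim_{t\to\infty}\cD(t)=0 .
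\end{equation}
The momentum equation yields
\begin{equation}\label{hydro}
\|\nabla p+g\rho e_3\|_{H^{-1}}=\|\cL u-\rho u_t-\rho u\cdot\nabla u\|_{H^{-1}}\lesssim\cD ,
\end{equation}
which proves \eqref{relax}. The last assertion follows from \eqref{relax}, the bound on $\rho$, and the compact embedding $W^{1,6}\hookrightarrow C(\bar\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} shows that (1) implies (2). Classical solutions are strong solutions, so (2) implies (3) by uniqueness. If (1) fails, then by continuity $\bar\sigma'>0$ at an interior point of $I$. This is the hypothesis of \cite[Theorem 1.1]{J}, whose conclusion contradicts (3).
\end{proof}

\section{Growth of the density gradient}\label{s5}

Choose a point of $\partial\Omega$ at which $x_1$ is minimal. Near this point, $\Omega$ lies on one side of a graph over the variables $x'=(x_2,x_3)$. Thus there are an open disc $B\subset\mathbb{R}^2$, a function $b\in C^\infty(\bar B)$ and $\ell>0$ such that, for $x'\in\bar B$, the point $(b(x')+s,x')$ lies on $\partial\Omega$ if $s=0$ and in $\Omega$ if $0<s\le\ell$. We use $(s,x')$ as coordinates in this tube. The Jacobian is $1$, and $\partial_s=\partial_1$.

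Fix $k\in C_c^\infty(0,\ell)$ with $k\ge0$ and $\int_0^\ell k\dd s=1$. Put
\[
C_1=\big(\tfrac12\min\bar p\big)^{-1/\gamma}\max k,\qquad
V_-(z,\xi)=V\big(z,\min\{\xi,\bar\sigma(z)\}\big).
\]
By Lemma \ref{LV}, $V_-$ is convex, nonincreasing and Lipschitz in $\xi$, and $0\le V_-\le V$. The next result says that the gradient grows whenever the gas on the wall is too light in comparison with the available energy.

\begin{pro}\label{crit}
Let the data be as in Theorem \ref{T1}, and suppose that
\begin{equation}\label{wall}
\mathcal{W}:=\int_BV_-\big(x_3,\sigma_0|_{s=0}\big)\dd x'>C_1\cF(0).
\end{equation}
Then \eqref{growth} holds.
\end{pro}

\begin{proof}
In this proof the constants may depend on the solution, but not on $t$. Let $4\nu=\mathcal{W}-C_1\cF(0)>0$.

\emph{Step 1: the density on the wall stays away from the interior density.}
Let $-\psi(x')$ be the right derivative of $V_-(x_3,\cdot)$ at $\sigma_0(0,x')$. Then $\psi$ is measurable, bounded and nonnegative. By convexity and the second inequality in \eqref{max},
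\[
V\big(x_3,\sigma(t,s,x')\big)\ge V_-\big(x_3,\sigma_0(0,x')\big)
-\psi(x')\big[\sigma(t,s,x')-\sigma(t,0,x')\big].
\]
Multiply by $k(s)$ and integrate over the tube. By \eqref{bounds} and Lemma \ref{LF}, the integral of the left-hand side is at most $C_1\cF(0)$. Hence
\[
\int_B\!\int_0^\ell k\psi\,\big[\sigma(t,s,x')-\sigma(t,0,x')\big]\dd s\dd x'\ge4\nu
\qquad\text{for all }t\ge0 .
\]
The family $\{p(t)\}$ is precompact in $C(\bar\Omega)$, and all its limit points as $t\to\infty$ satisfy $\partial_1p_\infty=0$. Therefore $Z(t,s,x')-Z(t,0,x')\to0$ uniformly in the tube. Since $\sigma=\rho/Z$ and $\rho$ is bounded, we get, for all large $t$,
\[
\int_B\!\int_0^\ell\frac{k\psi}{Z(t,0,x')}\big[\rho(t,s,x')-\rho(t,0,x')\big]\dd s\dd x'\ge3\nu .
\]
The family $\{\psi/Z(t,0,\cdot)\}_{t\ge0}$ is precompact in $L^1(B)$. So there are finitely many $\psi_j\in C_c^\infty(B)$ such that each member of the family is within $\nu/\sup\rho$ of some $\psi_j$ in $L^1(B)$. For each large $t$ we can thus choose $j$ so that
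\begin{equation}\label{gap}
F(s):=\int_B\psi_j(x')\rho(t,s,x')\dd x'\qquad\text{satisfies}\qquad
\int_0^\ell kF\dd s-F(0)\ge2\nu .
\end{equation}

\emph{Step 2: hydrostatic balance confines this difference to a thin layer.}
For $0<h\le1$, put
\[
k_h(s)=h^{-1}k(s/h),\qquad
\Psi=\psi_j(x')\int_0^s(k-k_h)(\zeta)\dd\zeta,\qquad
w=(-\partial_3\Psi,0,\partial_1\Psi).
\]
Here $\Psi$ is extended by zero outside the tube, and the derivatives are Cartesian. Then $w\in C_c^\infty(\Omega)$, $\dv w=0$, $w_3=(k-k_h)\psi_j$ and $\|w\|_{H^1}\le Ch^{-3/2}$. By \eqref{hydro},
\[
\Big|\int_0^\ell(k-k_h)F\dd s\Big|
=\frac1g\Big|\int(\nabla p+g\rho e_3)\cdot w\Big|\le C_2\cD(t)h^{-3/2}.
\]
If $C_2\cD(t)h^{-3/2}\le\nu$, then \eqref{gap} and H\"older's inequality give
\[
\nu\le\int_0^\ell k_hF\dd s-F(0)\le\int_0^{h\ell}|F'|\dd s
\le Ch^{1-1/r}\|\partial_1\rho(t)\|_r .
\]
In particular $\cD(t)>0$, since otherwise we could let $h\to0$. For large $t$ we may take $h=(C_2\cD(t)/\nu)^{2/3}\le1$, by \eqref{Dlim}. This yields
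\[
\|\partial_1\rho(t)\|_r^{-3r/(r-1)}\le C_r\cD(t)^2,
\]
and both claims in \eqref{growth} follow from \eqref{Dlim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\chi_0\in C_c^\infty(B)$ and $\chi_1\in C_c^\infty([0,\ell))$ with values in $[0,1]$, such that $\chi_0\not\equiv0$ and $\chi_1(0)=1$. For $0<\kappa\le1$, let $\chi=\chi_0(x')\chi_1(s/\kappa)$ in the tube and $\chi=0$ elsewhere in $\Omega$. Define
\begin{equation}\label{baddata}
\varrho_1=-\bar Z\chi,\qquad u_1=\cL^{-1}(g\varrho_1e_3),\qquad
(\rho_0,u_0,p_0)=(\bar\rho+\alpha\varrho_1,\alpha u_1,\bar p).
\end{equation}
These data belong to $H^3$. They are compatible, because $\cL u_0-\nabla p_0-g\rho_0e_3=0$ in $\Omega$. Also $\sigma_0=\bar\sigma-\alpha\chi$.

Let $0<\alpha<\min\{1,\min_I\bar\sigma\}$. The constants below are independent of $\alpha$ and $\kappa$. By \eqref{coer},
\[
\mathcal{W}=\int_BV(x_3,\bar\sigma-\alpha\chi_0)\dd x'\ge c\alpha^2 .
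\]
By convexity and $V(x_3,\bar\sigma)=0$,
\[
V(x_3,\bar\sigma-\alpha\chi)\le\chi_1(s/\kappa)\,V(x_3,\bar\sigma-\alpha\chi_0).
\]
Since $\|u_1\|_2^2\le C\|\chi\|_2^2\le C\kappa$, we conclude that
\[
\cF(0)\le C\kappa\alpha^2+C\kappa\mathcal{W}\le C_3\kappa\mathcal{W}.
\]
Fix $\kappa<1/(C_1C_3)$. Then \eqref{wall} holds. Next fix $M$ with $2/M\le\bar\rho\le M/2$, and take $\alpha_0$ so small that \eqref{data} holds with strict inequalities for $0<\alpha<\alpha_0$. These inequalities and \eqref{wall} are open conditions on the data, so Proposition \ref{crit} gives \eqref{growth} in a neighborhood of \eqref{baddata}. Finally, for $r=2$, a bound $\|\partial_1\rho\|_2\le Ct^{1/6}$ for all large $t$ would contradict the convergence of the integral in \eqref{growth}.
\end{proof}

\begin{rem}\label{layer}
The layer $\mathbb{T}^2\times(0,l)$ is also mentioned in \cite[Remark 1.1]{J}. The proof of Theorem \ref{T1} uses the domain only through Sobolev and Poincar\'e inequalities, (E1), (E2) and local existence. With the horizontally periodic versions of these standard results, it applies unchanged to the layer.

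The proof of Theorem \ref{T3} needs a side wall. Nevertheless, if $\bar\sigma'\le-c_0<0$, then stability in $H^3$ fails in the layer too. Use \eqref{baddata} with a smooth function $0\le\chi\le1$ that equals $1$ at a point $x^0$ of the bottom and is supported within distance $\kappa$ of $x^0$. Then $\cF(0)\le C\kappa^3\alpha^2$. Put
\[
G(t)=\int\rho\,\big(\sigma-\bar\sigma(0)+\alpha\big)_+ .
\]
For small $\kappa$ and $\alpha$ we have $G(0)\ge c\alpha^2$. By \eqref{sigma} and Lemma \ref{LF}, $G(0)-G(t)\le C\cF(0)$. So, if we fix $\kappa$ small, then $\inf_tG(t)>0$ for all small $\alpha$.

Suppose that $\|\nabla(\sigma-\bar\sigma)(t_n)\|_\infty\le c_0$ for some $t_n\to\infty$. Along a subsequence, $\sigma(t_n)$ converges uniformly to a function $\sigma_\infty$ that is nonincreasing in $x_3$. By \eqref{relax}, $\sigma_\infty$ depends only on $x_3$. By \eqref{max} at $x^0$, we then have $\sigma_\infty\le\bar\sigma(0)-\alpha$ everywhere. Hence $G(t_n)\to0$, a contradiction. Thus $\|\nabla(\sigma-\bar\sigma)(t)\|_\infty>c_0$ for all large $t$, however small $\alpha$ is.
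\end{rem}

\section*{Appendix}

We show that the growth in Theorem \ref{T3} takes infinite time also in the class used in \cite{J}.

\medskip\noindent
\textbf{Proposition A.1.} \emph{Let $T<\infty$, and let $(\rho,u,p)\in C([0,T);H^3)$ be a classical solution whose data satisfy the hypotheses of Theorem \ref{T1}. Then $\|(\rho,u,p)\|_{H^3}$, $1/\rho$ and $1/p$ are bounded on $[0,T)$.}

\begin{proof}
Constants may now depend on $T$ and on the data. By uniqueness, the solution is the one given by Theorem \ref{T1}. By \eqref{high}, \eqref{bounds} and \eqref{rho}, the quantities $\|(\rho,p)\|_{W^{1,6}}$, $\|u\|_{H^2}$, $\|\rho_t\|_6$, $1/\rho$ and $1/p$ are bounded. Moreover,
\[
m:=1+\|u\|_{W^{2,6}}+\|u_t\|_{H^1}\in L^2(0,T).
\]
Let $N_j=\|(\rho,p)\|_{H^j}$. By (E1), $\|u\|_{H^3}\le C(N_2+m)$. For $j=2,3$ we have $\|Q(u)\|_{H^j}\le C\|\nabla u\|_\infty\|u\|_{H^{j+1}}$. The $H^2$ estimate for the two transport equations in \eqref{NS} therefore gives
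\[
N_2'\le Cm\big(N_2+\|u\|_{H^3}\big)\le Cm(N_2+m).
\]
So $N_2$ is bounded, by Gronwall's inequality.

Next, $u_t$ solves the linear parabolic system
\[
\rho u_{tt}-\cL u_t=-\nabla p_t-\rho_t(u_t+u\cdot\nabla u+ge_3)-\rho(u\cdot\nabla u)_t
\]
with zero boundary values and $u_t(0)\in H^1_0$. By the pressure equation and the bound on $N_2$, the $L^2$-norm of the right-hand side is at most $Cm$. The standard parabolic estimate, obtained by testing with $u_{tt}$ and using (E1), gives $u_t\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. By (E1) again, $\|u\|_{H^3}$ is bounded and $\|u\|_{H^4}\le C(1+N_3+\|u_t\|_{H^2})$. Finally, the $H^3$ transport estimate reads
\[
N_3'\le C\big(N_3+\|u\|_{H^4}\big)\le C\big(1+N_3+\|u_t\|_{H^2}\big),
\]
so $N_3$ is bounded.
\end{proof}

\end{document}
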